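\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Os}{\mathcal{O}^{\star}}
\newcommand{\PC}{\textsc{Path Contraction}}
\newcommand{\BPC}{\textsc{Balanced PC}}
\newcommand{\DPC}{\textsc{Dominated PC}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\title{Path Contraction Below $2^n$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \PC\ problem asks for the longest path that can be obtained from a given $n$-vertex graph by contracting edges. Agrawal, Fomin, Lokshtanov, Saurabh and Tale solved it in time $1.99987^n\cdot n^{\mathcal{O}(1)}$, by combining four algorithms that in turn rely on algorithms for two disjoint connected subgraphs problems. We give a short, self-contained proof of their theorem, with the better bound $1.987^n\cdot n^{\mathcal{O}(1)}$. The proof has two cases. Either a solution splits into two parts that can be enumerated separately, or one of its contracted sets dominates $98\%$ of the graph. The second case is handled by a single branching procedure. It lists, in time $1.75^n\cdot n^{\mathcal{O}(1)}$, the vertex sets in which every vertex other than the prescribed terminals is a cut vertex.
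\end{abstract}

\section{Introduction}

Contracting an edge of a graph means merging its endpoints into one vertex, which inherits the neighbors of both. A graph $G$ is \emph{contractible} to a graph $H$ if some sequence of contractions turns $G$ into a copy of $H$. Editing a graph by contractions is hard even when the target is very simple: Brouwer and Veldman~\cite{BV} proved that deciding contractibility to $P_4$, the path on four vertices, is NP-complete. This article concerns the following problem.

\defproblem{\PC}{A connected graph $G$ on $n$ vertices.}{The maximum $t$ for which $G$ is contractible to the $t$-vertex path $P_t$.}

One can solve it in time $\Os(2^n)$ by trying every $2$-coloring of the vertices and contracting the monochromatic components~\cite{HHLLP}.\footnote{We write $\Os(\cdot)$ to suppress factors polynomial in $n$.} Van 't Hof, Paulusma and Woeginger~\cite{HPW} asked for a faster algorithm. Progress came first for \textsc{$2$-Disjoint Connected Subgraphs} ($2$-DCS), which captures contraction to $P_4$. Cygan et al.~\cite{CPPW} solved it in time $\Os(1.933^n)$, and Telle and Villanger~\cite{TV} in time $\Os(1.7804^n)$. Agrawal et al.~\cite{AFLST} then answered the question with an $\Os(1.99987^n)$-time algorithm for \PC. It takes the best answer of four subroutines. Two of these use a dynamic program over connected sets, one of those two also calls the $2$-DCS algorithm, and a third calls an $\Os(1.88^n)$-time algorithm for a three-part variant, $3$-DCS. A case analysis on the number, positions and parities of the large contracted sets shows that some subroutine succeeds. Later, Krithika, Kutty Malu and Tale~\cite{KKT} obtained the running time $\Os(2^k)$, where $k$ is the number of contractions.

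\paragraph{Our Results.}
We prove that \PC\ can be solved deterministically in time $\Os(2^{0.99n})$, which is $\Os(1.987^n)$. The algorithm has two subroutines and the proof invokes no outside result. Two ideas account for the simplification.

The first is to classify solutions by the \emph{closed neighborhoods} of the contracted sets instead of their sizes. If a solution cannot be cut into two parts whose closed neighborhoods each miss $1\%$ of the graph, then a single contracted set dominates $98\%$ of the graph. This observation replaces the case analysis. Once that set is made as large as possible, the opposite color class consists of cut vertices and of terminals that are cheap to guess.

The second is a measure under which one branching procedure lists all such color classes in time $\Os(1.75^n)$, \emph{however many terminals there are}. In~\cite{TV,AFLST}, few terminals and many terminals are treated by different algorithms, which are then balanced numerically. Our procedure removes the need for $2$-DCS and $3$-DCS, and as a by-product it solves both faster.

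Several ingredients come from earlier work. Our first subroutine is the \BPC\ subroutine of~\cite{AFLST}, with a direct encoding in place of the dynamic program. The encoding is the argument by which Fomin and Villanger~\cite{FV} count connected sets with small neighborhoods. Enlarging a middle set until only cut vertices obstruct it is the idea behind the immovable tri-partitions of~\cite{AFLST}. The closest predecessor of our branching procedure is the enumeration of minimal connecting sets in~\cite{TV}. Lokshtanov, Pilipczuk and Saurabh~\cite{LPS} also exploit an abundance of cut vertices to get below $2^n$, and our analysis is in the measure-and-conquer style of~\cite{FGK}.

\section{Preliminaries}

Throughout, $G$ is a connected graph with vertex set $V$, and $n=|V|$. For $S\subseteq V$, the set $N(S)$ consists of the vertices outside $S$ that have a neighbor in $S$, and $N[S]=S\cup N(S)$. We call $S$ \emph{connected} if it is non-empty and the induced subgraph $G[S]$ is connected. A \emph{cut vertex} of a graph is a vertex whose deletion increases the number of components.

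A \emph{witness structure} of \emph{length} $t$ is an ordered partition $(W_1,\dots,W_t)$ of $V$ into connected \emph{witness sets}, such that every edge lies inside one set or joins two consecutive sets. Since $G$ is connected, consecutive sets are then adjacent. So $G$ is contractible to $P_t$ exactly when it has a witness structure of length $t$. We write
\[
L_i=W_1\cup\dots\cup W_i \quad\text{and}\quad R_i=W_i\cup\dots\cup W_t, \qquad\text{with } L_0=\emptyset .
\]
The two \emph{color classes} of a witness structure are the union of its odd-indexed sets and the union of its even-indexed sets. Distinct witness sets in one class are non-adjacent, so either class determines the witness sets, as follows.

\begin{observation}\label{obs:color}
If $X$ is a color class of a witness structure, then the witness sets are the components of $G[X]$ and of $G-X$.
\end{observation}

\section{Enumerating Tight Sets}\label{sec:tight}

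In this section we design the branching procedure.

\begin{definition}
Let $Z\subseteq V$ be a set of \emph{terminals}. A set $X\subseteq V$ is \emph{$Z$-tight} if $Z\subseteq X$ and every vertex of $X\setminus Z$ is a cut vertex of $G[X]$.
\end{definition}

\begin{theorem}\label{thm:tight}
Given $G$ and $Z$, a family that contains every $Z$-tight set can be listed in time $\Os(1.75^n)$.
\end{theorem}

The idea is to run a graph search on the unknown graph $G[X]$, guessing the children of each vertex in the search forest. A cut vertex must have a child. Hence every non-terminal that is waiting to be processed reserves one unseen vertex, and we measure progress by the number of unseen vertices that are not reserved.

\paragraph{The Algorithm.}
A \emph{state} is a triple $(I,F,A)$. Here $I$ is the set of vertices chosen so far, $F$ is the set of unseen vertices, and $A\subseteq I$ is the set of chosen vertices waiting to be processed. The \emph{measure} of the state is
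\[
\mu=|F|-|A\setminus Z| .
\]
We start from $(\emptyset,V,\emptyset)$, which has measure $n$, and recurse on the successors given by two rules.

\begin{description}
\item[Rule 1 ($A=\emptyset$).] If $F\cap Z=\emptyset$, output $I$. Otherwise pick $z\in F\cap Z$. The only successor is $(I\cup\{z\},\,F\setminus\{z\},\,\{z\})$.
\item[Rule 2 ($A\neq\emptyset$).] Pick $v\in A$ and let $D=N(v)\cap F$. For each $C$ with $D\cap Z\subseteq C\subseteq D$, the state
$(I\cup C,\ F\setminus D,\ (A\setminus\{v\})\cup C)$
is a successor, provided that (a) $C\ne\emptyset$ or $v\in Z$, and (b) its measure is non-negative.
\end{description}

The next two lemmas prove Theorem~\ref{thm:tight}.

\begin{lemma}
The algorithm outputs every $Z$-tight set.
\end{lemma}
\begin{proof}
Let $X$ be $Z$-tight. Ignore (a) and (b) for the moment, and consider the run that always takes $C=D\cap X$. This choice contains $D\cap Z$, and it maintains $I=X\setminus F$. The run is an ordinary graph search of $G[X]$, which starts a new component at a terminal whenever the previous component is exhausted. Every component of $G[X]$ has a vertex that is not a cut vertex, and hence has a terminal. So the run outputs $X$.

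It remains to check that this run satisfies (a) and (b). In each application of Rule~2, call the vertices of $C$ the \emph{children} of $v$. This defines a rooted spanning tree of each component of $G[X]$. A vertex without children is not a cut vertex of $G[X]$, so it is a terminal. This gives (a). It also shows that, in any state of the run, each vertex of $A\setminus Z$ will later receive a child, and that child currently lies in $F$. Different vertices have different children, so $|A\setminus Z|\le |F|$. This gives (b).
\end{proof}

\begin{lemma}
The algorithm runs in time $\Os(1.75^n)$.
\end{lemma}
\begin{proof}
Both rules decrease $2|F|+|A|$, so the recursion has depth at most $2n$. Conditions (a) and (b) only restrict the size of $C$, so the successors of a state can be generated in polynomial time each. It therefore suffices to bound the number of leaves of the recursion tree.

Let $x=4/7$. We claim that at every state
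\begin{equation}\label{eq:kraft}
\sum_{\text{successors}} x^{\Delta}\le 1,
\end{equation}
where $\Delta$ is the decrease in measure from the state to the successor. All measures are non-negative. So by induction from the leaves, \eqref{eq:kraft} implies that a state of measure $\mu$ has at most $x^{-\mu}$ leaves in its subtree. For the initial state this is $1.75^n$.

Rule~1 gives at most one successor, with $\Delta=1$. For Rule~2, let $d=|D\setminus Z|$ and $j=|C\setminus Z|$. There are at most $\binom dj$ successors for each $j$. They have $\Delta=|D|+j$ if $v\in Z$, and $\Delta=|D|+j-1$ otherwise.

If $v\in Z$ or $D\cap Z\neq\emptyset$, then $\Delta\ge d+j$, and the sum in \eqref{eq:kraft} is at most
\[
\sum_{j\ge0}\binom dj x^{d+j}=(x+x^2)^d=\Bigl(\frac{44}{49}\Bigr)^d\le 1 .
\]
Otherwise $\Delta=d+j-1$, and (a) forces $j\ge1$. The sum is then at most
\[
\sum_{j\ge1}\binom dj x^{d+j-1}=\frac74\left(\Bigl(\frac{44}{49}\Bigr)^d-\Bigl(\frac47\Bigr)^d\right).
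\]
For $d=0,1,\dots,5$ this is at most $0,\ 0.58,\ 0.84,\ 0.95,\ 0.96,\ 0.92$, respectively. For $d\ge6$ it is at most $\frac74\bigl(\frac{44}{49}\bigr)^6<0.92$.
\end{proof}

We record a by-product that is not used later. Let $Z_1,Z_2\subseteq V$ be disjoint and non-empty. The $2$-DCS problem asks for a partition $(V_1,V_2)$ of $V$ into connected sets with $Z_i\subseteq V_i$. The $3$-DCS problem asks for a partition $(V_1,U,V_2)$ into connected sets with $Z_i\subseteq V_i$ and no edge between $V_1$ and $V_2$.

\begin{corollary}
Both $2$-DCS and $3$-DCS can be solved in time $\Os(1.75^n)$.
\end{corollary}
\begin{proof}
Given a solution, let $X_i$ be a minimal connected set with $Z_i\subseteq X_i\subseteq V_i$. For $2$-DCS, the set $X=X_1$ is $Z_1$-tight, and we let $K$ be the component of $G-X$ containing $V_2$. For $3$-DCS, the set $X=X_1\cup X_2$ is $(Z_1\cup Z_2)$-tight, and we let $K$ be the component of $G-X$ containing $U$. In both cases, every other component of $G-X$ lies in some $V_i$ and is adjacent to $X_i$. So there is a solution in which $V_2=K$, respectively $U=K$. We find it by testing every component of $G-X$, for every $X$ listed by Theorem~\ref{thm:tight}.
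\end{proof}

\section{Exact Algorithm for Path Contraction}

We use one subroutine for each of two types of witness structure. A witness structure $(W_1,\dots,W_t)$ is
\begin{itemize}
\item \emph{balanced} if $|N[L_i]|\le 0.99n$ and $|N[R_{i+1}]|\le 0.99n$ for some $1\le i<t$;
\item \emph{dominated} if $|N[W_j]|\ge 0.98n$ for some $j$.
\end{itemize}
Sections~\ref{sec:bal} and~\ref{sec:dom} present the subroutines. Section~\ref{sec:main} shows that every witness structure is of one of these types.

\subsection{Algorithm for \BPC}\label{sec:bal}

\defproblem{\BPC}{A connected graph $G$.}{An integer $t$ such that $G$ is contractible to $P_t$ and no balanced witness structure is longer than $t$.}

A \emph{prefix} of length $i\geq 1$ is a sequence $(W_1,\dots,W_i)$ of disjoint connected sets with $N(L_h)\subseteq W_{h+1}$ for all $h<i$, where again $L_h=W_1\cup\dots\cup W_h$. Its \emph{support} is $L_i$, and it is \emph{small} if $|N[L_i]|\le0.99n$.

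\begin{lemma}\label{lem:prefix}
All small prefixes can be listed in time $\Os(2^{0.99n})$.
\end{lemma}
\begin{proof}
We reconstruct a small prefix from its length $i$, a vertex $s\in W_1$, and the answers to some yes/no questions. Round $h=1,\dots,i$ recovers $W_h$. It starts with $B=\{s\}$ if $h=1$, and with $B=N(L_{h-1})$ otherwise. In both cases $\emptyset\ne B\subseteq W_h$. While $N(B)\setminus L_{h-1}$ has a vertex not yet asked about in this round, take the first such vertex in a fixed order of $V$, ask whether it belongs to $W_h$, and add it to $B$ if it does. Since $W_h$ is connected, the round ends with $B=W_h$.

The vertices asked about in round $h$ lie in $N[L_h]\setminus N[L_{h-1}]$, so there are at most $|N[L_i]|\le 0.99n$ questions in total. We run this procedure for every $i$, every $s$ and every string of $\lfloor 0.99n\rfloor$ answers, and keep the results that are small prefixes.
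\end{proof}

\paragraph{The Algorithm.}
List the small prefixes and sort them by support. Return the largest total length of two listed prefixes whose supports partition $V$, or return $1$ if there is no such pair.

\begin{lemma}\label{lem:bal}
The algorithm solves \BPC\ in time $\Os(2^{0.99n})$.
\end{lemma}
\begin{proof}
In a prefix, an edge inside the support lies in one set or joins consecutive sets, and only the last set has neighbors outside the support. So if the supports of two prefixes partition $V$, then the first prefix followed by the reverse of the second is a witness structure. Conversely, a balanced witness structure splits into two small prefixes $(W_1,\dots,W_i)$ and $(W_t,\dots,W_{i+1})$ whose supports partition $V$. The time bound follows from Lemma~\ref{lem:prefix}: we keep one longest prefix for each support and look up the complementary support by binary search.
\end{proof}

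\subsection{Algorithm for \DPC}\label{sec:dom}

\defproblem{\DPC}{A connected graph $G$.}{An integer $t$ such that $G$ is contractible to $P_t$ and no dominated witness structure is longer than $t$.}

A \emph{guess} is a pair $(P,Q)$ of disjoint subsets of $V$ with $|P|+|Q|\le n/50+2$. Its terminal set is $P\cup N(Q)$, which may be large.

\begin{lemma}\label{lem:guess}
If $G$ has a dominated witness structure of length $t$, then it has one of length $t$ with a color class that is $(P\cup N(Q))$-tight for some guess $(P,Q)$.
\end{lemma}
\begin{proof}
Among all witness structures of length $t$ and all their sets $U=W_j$ with $|N[U]|\ge0.98n$, choose a pair that maximizes $|U|$. Let $X$ be the color class not containing $U$, and let $Q=V\setminus(X\cup U)$ be the rest of the other class. Let $P$ be $X\setminus N(U)$, together with the vertex of each of $W_{j-1},W_{j+1}$ that exists and is a singleton. Both $Q$ and $X\setminus N(U)$ avoid $N[U]$, so $(P,Q)$ is a guess. Moreover $P\cup N(Q)\subseteq X$.

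Let $v\in X\setminus(P\cup N(Q))$. As $v\notin P$, the vertex $v$ is adjacent to $U$, so by symmetry we may assume $v\in W_{j-1}$. Again as $v\notin P$, we have $|W_{j-1}|\ge2$. As $v\notin N(Q)$, all neighbors of $v$ lie in $W_{j-1}\cup U$. If $W_{j-1}\setminus\{v\}$ were connected, moving $v$ to $U$ would therefore give a witness structure of length $t$ that contradicts the choice of $U$. So $v$ is a cut vertex of $G[W_{j-1}]$, which is a component of $G[X]$.
\end{proof}

\paragraph{The Algorithm.}
For each guess $(P,Q)$, apply Theorem~\ref{thm:tight} with $Z=P\cup N(Q)$. For each listed set $X$, contract every component of $G[X]$ and of $G-X$ to a vertex. Return the largest number of vertices of a path obtained in this way, or return $1$ if no path is obtained.

\begin{lemma}\label{lem:dom}
The algorithm solves \DPC\ in time $\Os(1.97^n)$.
\end{lemma}
\begin{proof}
The algorithm only reports paths to which $G$ is contractible. By Lemma~\ref{lem:guess} and Observation~\ref{obs:color}, it obtains $P_t$ whenever there is a dominated witness structure of length $t$. With $k=n/50+2$, the number of guesses is
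\[
\sum_{i\le k}\binom ni2^i\ \le\ 100^{k}\sum_{i=0}^n\binom ni\Bigl(\frac{2}{100}\Bigr)^i\ =\ 100^k\cdot1.02^n\ \le\ 10^4\,(1.1\cdot1.02)^n ,
\]
where the last step uses $1.1^{50}>100$. Each guess takes time $\Os(1.75^n)$, and $1.1\cdot1.02\cdot1.75<1.97$.
\end{proof}

\subsection{Algorithm for \PC}\label{sec:main}

\begin{theorem}
\PC\ can be solved deterministically in time $\Os(2^{0.99n})$. In particular, it can be solved in time $\Os(1.987^n)$, and hence in time $\Os(1.99987^n)$.
\end{theorem}
\begin{proof}
Run the algorithms of Lemmas~\ref{lem:bal} and~\ref{lem:dom}, and return the larger answer. The time bound holds because $1.97<2^{0.99}<1.987$. For correctness, it suffices to show that every witness structure $(W_1,\dots,W_t)$ is balanced or dominated.

Let $j$ be the least index with $|N[L_j]|>0.99n$. It exists because $L_t=V$. If $|N[R_j]|\le0.99n$, then $j\ge2$ because $R_1=V$, and the structure is balanced with $i=j-1$. Otherwise each of $N[L_j]$ and $N[R_j]$ misses fewer than $0.01n$ vertices. Edges leave $L_j$ and $R_j$ only from $W_j$, so
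\[
N[L_j]\cap N[R_j]=\bigl(L_j\cup N[W_j]\bigr)\cap\bigl(R_j\cup N[W_j]\bigr)=N[W_j].
\]
Hence $|N[W_j]|>0.98n$, and the structure is dominated.
\end{proof}

\section{Conclusion}

We reproved the theorem of Agrawal et al.~\cite{AFLST}, with a smaller base, from one dichotomy and two elementary enumerations. The constants were chosen to be easy to check and are not optimized. Like the original algorithm, ours uses exponential space, but only to match prefixes with complementary supports. It would be interesting to have an equally short argument that beats $2^n$ in polynomial space. It would also be interesting to know the maximum possible number of $Z$-tight sets in an $n$-vertex graph.

\end{document}
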